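# A short proof of Nikulin's theorem on self-correspondences of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin proved that the self-correspondences of a complex K3 surface given by moduli of sheaves are generated, up to sign and numerical equivalence, by Tyurin's correspondences, those of $(-2)$-roots, and finitely many others. We give a short proof from the theorem of Mukai and the Torelli theorem. One identity in the Mukai lattice replaces the period computation and the specialization argument on which the original proof rests. Two complements show that one extra generator suffices, and that both the $(-2)$-roots and the appeal to Torelli can be removed.

## 1. The theorem

### Notation and standard facts

Let $X$ be a complex projective K3 surface. Write $\Lambda=H^2(X,\mathbb Z)$, let $N$ be the Picard lattice, of rank $\rho$, and let $T=N^\perp$. For $H\in N$ with $H^2\neq0$, put
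$$s_H(x)=x-\frac{2(x\cdot H)}{H^2}H .$$
Let $W$ be the group generated by the $s_\delta$ with $\delta\in N$, $\delta^2=-2$. The group $G$ of Hodge isometries of $T$ is finite cyclic [H1, Cor. 3.3.4]. Let $n$ be its order.

The Mukai lattice is $\widetilde\Lambda=\mathbb Z\oplus\Lambda\oplus\mathbb Z$, with $(a,x,b)^2=x^2-2ab$. Let $v=(r,H,s)$ be primitive and isotropic, with $r>0$ and $H\in N$. Let $M(v)$ be the moduli space of stable sheaves with Mukai vector $v$, for a $v$-generic polarization. We use three standard facts.

* **Mukai's theorem** ([Mu, Thms. 1.4, 1.5]; see [Y] for non-emptiness). The space $M(v)$ is a projective K3 surface, and a quasi-universal sheaf induces a Hodge isometry $\theta_v\colon v^\perp/\mathbb Zv\to H^2(M(v),\mathbb Z)$.
* **The Torelli theorem** ([PS]; [H1, Chs. 7, 8]). If $Y$ is a K3 surface and $g\colon\Lambda\to H^2(Y,\mathbb Z)$ is a Hodge isometry, there is an isomorphism $\phi\colon X\to Y$ with $\phi^*g\in\pm W$.
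* **The Hodge index theorem.** The orthogonal complement of an ample class in $N$ is negative definite.

### Nikulin's definitions

The *action* of the correspondence between $X$ and $M(v)$ is the unique isometry $f_v\colon\Lambda_{\mathbb Q}\to H^2(M(v),\mathbb Q)$ such that
$$f_v(x)=\theta_v(0,x,0)\quad\text{for }x\perp H,\qquad f_v(H)=\theta_v(-r,0,s).$$

A *self-correspondence via moduli of sheaves* is given by a vector $v$ and an isomorphism $\phi\colon X\to M(v)$. Its action is $\phi^*f_v$. We call it simply a self-correspondence. It is a *Tyurin correspondence* if $v=(\pm H^2/2,H,\pm1)$ and its action lies in $\pm Ws_H$. The existence of Tyurin correspondences is proved below.

The *root correspondence* of a class $\delta\in N$ with $\delta^2=-2$ is $\Delta+E\times E$, where $E\in|\pm\delta|$. It acts by $x\mapsto x+(x\cdot E)E=s_\delta(x)$.

Correspondences from $X$ to $Y_1$ and to $Y_2$ are *numerically equivalent* if their actions on $H^2$ agree under some isomorphism $Y_1\cong Y_2$. We denote a correspondence and its action by the same letter.

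**Theorem 1** (Nikulin [N1, Thm. 2.1]).

1. *There are self-correspondences $c_1,\dots,c_k$, with $k<n/2$, whose compositions give, up to sign, every action on $T$ of a composition of self-correspondences.*

*Fix any such $c_i$. Call the root correspondences, the Tyurin correspondences and the $c_i$ the generators.*

2. *We have $M(v)\cong X$ if and only if $f_v$ is numerically equivalent, up to sign, to a composition of generators.*
3. *Every composition of self-correspondences is numerically equivalent, up to sign, to a composition of generators.*

If $G=\{\pm1\}$, then $k=0$, which is [N1, Cor. 2.2]. Nikulin's wording of part 1 is "all possible actions". This could also be read as "all elements of $G$", and we prove that stronger reading in §3.

### Previous work and what is new

Madonna and Nikulin treated Picard numbers one and two; see [MN] and [N2]. The only proof of Theorem 1 that I know is Nikulin's. It defines $f_v$ by Witt's extension theorem. It imports the existence and the action of Tyurin correspondences from [N2], where the periods of $M(v)$ are computed using dual lattices and discriminant groups. The action is identified on a general surface of Picard number one and then specialized. The proof ends with another use of Torelli and with the Cartan–Dieudonné theorem.

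Buskin [B] and Huybrechts [H2] later used reflections to study all rational Hodge isometries of K3 surfaces. Their factorizations pass through other K3 surfaces and use twistor deformations or twisted derived equivalences.

Section 2 is a complete proof of Theorem 1. It keeps Nikulin's plan of factoring into reflections, and it simplifies the steps as follows.

* The closed formula (1) for $f_v$ replaces Witt's theorem.
* The identity (2) gives Tyurin's isomorphism and its action together. It holds for every Picard number, for both signs of $H^2$, and for imprimitive $H$. No discriminant groups or specialization are needed. This is the main simplification.
* Reflecting in $ah-h$, with $h$ ample, factors an isometry $a$ directly. The isotropic case, which is the difficulty in Cartan–Dieudonné, never occurs.

Formula (1) is the familiar twist by $\exp(H/r)$, and (2) is related to Huybrechts' explicit lift of a reflection to $\widetilde\Lambda$ [H2, §1.2]. Lemma 3 is a case of the Cartan–Dieudonné–Scherk theorem [S], proved here by the usual Euclidean argument.

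Section 4 proves a strengthening of Theorem 1 that I have not found in the literature. Sections 3 and 4 are not used in §2.

## 2. The proof

The action has the closed form
$$f_v(x)=\theta_v\Big(0,\;x,\;\frac{x\cdot H}{r}\Big).\tag{1}$$
Indeed, the vector on the right is orthogonal to $v$ and has square $x^2$. It equals $(0,x,0)$ for $x\perp H$, and it equals $(0,H,2s)=v+(-r,0,s)$ for $x=H$. Since $H^{2,0}(X)\perp H$, the map $f_v$ is a Hodge isometry.

**Lemma 2.** *For every $H\in N$ with $H^2\ne0$, there is a Tyurin correspondence with action in $\pm Ws_H$. Hence $s_H$ is, up to sign, a composition of one Tyurin correspondence and root correspondences.*

*Proof.* Write $H^2=2r\varepsilon$ with $r>0$ and $\varepsilon=\pm1$, and let $v=(r,H,\varepsilon)$. For $x\in\Lambda$ put $t=(x\cdot H)/r$. Then $s_Hx=x-\varepsilon tH$, and (1) gives
$$f_v(s_Hx)=\theta_v(0,\;x-\varepsilon tH,\;-t)=\theta_v\big(\varepsilon (x\cdot H),\;x,\;0\big),\tag{2}$$
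because the two vectors differ by $\varepsilon t\,v$.

The last vector is integral. So the Hodge isometry $f_vs_H$ maps $\Lambda$ into $H^2(M(v),\mathbb Z)$, and onto it because $\Lambda$ is unimodular. By Torelli there is an isomorphism $\phi\colon X\to M(v)$ with $\phi^*f_vs_H\in\pm W$. ∎

**Lemma 3.** *An isometry $a$ of $\Lambda_{\mathbb Q}$ that is the identity on $T$ is a product of at most $\rho$ reflections $s_H$ with $H\in N$.*

*Proof.* Suppose $a\neq1$. Ample classes span $N_{\mathbb Q}$, so $a$ moves an ample class $h$. Put $H=ah-h\in N_{\mathbb Q}\setminus\{0\}$. From $(ah)^2=h^2$ we get
$$H^2=-2\,h\cdot H .$$
By the Hodge index theorem, $H^2$ and $h\cdot H$ cannot both vanish. So $H^2\ne0$ and $s_Hh=h+H=ah$.

If $ay=y$, then $y\cdot H=ay\cdot ah-y\cdot h=0$. Thus $s_Ha$ fixes $h$ as well as every vector fixed by $a$. Repeating, we reach the identity in at most $\rho$ steps. Finally, rescale each $H$ to lie in $N$. ∎

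**Proof of Theorem 1.** A self-correspondence $c$ is a rational Hodge isometry, so it preserves $T_{\mathbb Q}$. By (1) it takes integral values on $T$. Hence $c(T)\subset T$, with equality because an isometry has determinant $\pm1$. So $c|_T\in G$.

For each nontrivial element of $G/\{\pm1\}$ that is induced by a self-correspondence, choose one inducing it. This gives fewer than $n/2$ correspondences $c_i$ and proves part 1.

Let $c$ be a composition of self-correspondences. Choose a composition $b$ of the $c_i$ with $b|_T=\pm c|_T$. Then $\pm cb^{-1}$ is the identity on $T$, so by Lemma 3
$$c=\pm\, s_{H_1}\cdots s_{H_m}\,b,\qquad m\le\rho .$$
Applying Lemma 2 to each $s_{H_j}$ proves part 3, with at most $\rho$ Tyurin factors besides $b$.

If $\phi\colon X\to M(v)$ is an isomorphism, the case $c=\phi^*f_v$ gives one direction of part 2. Conversely, a numerical equivalence between $\pm f_v$ and a correspondence from $X$ to $X$ includes, by definition, an isomorphism $X\cong M(v)$. ∎

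## 3. Complement: every element of $G$ occurs

**Proposition 4.** *Every $g\in G$ is, up to sign, the restriction of a self-correspondence. Since $G$ is cyclic, one can therefore take $k\le1$ in Theorem 1.*

We use the following lattice theorem [N3, Prop. 1.6.1 and Thm. 1.14.2]. Let $T$ be a primitive nondegenerate sublattice of an even unimodular lattice. If $T^\perp$ contains a hyperbolic plane, then every isometry of $T$ extends to the whole lattice. The argument below is the standard one of Mukai and Orlov for Fourier–Mukai partners; see [H1, Ch. 16].

*Proof.* The complement of $T$ in $\widetilde\Lambda$ is $\mathbb Z\oplus N\oplus\mathbb Z$, so $g$ extends to a Hodge isometry $\tilde g$ of $\widetilde\Lambda$. The vector $v=\tilde g^{-1}(0,0,1)=(r,H,s)$ is primitive and isotropic, and $H\in N$.

We may assume $r>0$, after composing $\tilde g$ with isometries that are trivial on $T$. If $r=s=0$, multiplication by $\exp(D)$, with $D\in N$ and $D\cdot H\neq0$, makes $s\ne0$. Exchanging the two outer coordinates and changing both their signs, as necessary, then gives $r>0$.

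Now $\tilde g$ induces a Hodge isometry $\bar g\colon v^\perp/\mathbb Zv\to\Lambda$. By Torelli there is an isomorphism $\phi\colon X\to M(v)$ with $\phi^*\theta_v\in\pm W\bar g$. Since $W$ is trivial on $T$, formula (1) gives $\phi^*f_v|_T=\pm g$. ∎

## 4. Complement: removing the roots and the Torelli theorem

If $h$ and $ah$ are both ample in Lemma 3, then $H=ah-h$ is orthogonal to the ample class $ah+h$. For such $H$ the Tyurin correspondence can be written down. This leads to a second proof, which is longer than §2 but gives more and does not invoke Torelli.

**Theorem 5.** *Theorem 1 remains true without the root correspondences, provided the polarization of each Tyurin correspondence may be chosen.*

Call $H\in N$ *special* if either

* (a) $H\neq0$ and $H$ is orthogonal to an ample class $h_0$, or
* (b) $H$ is five times a very ample class.

**Lemma 6.** *If $H$ is special, one of $\pm s_H$ is the action of a Tyurin correspondence.*

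Geometric isomorphisms of this kind go back to Tyurin [T], and the families below are instances of Mukai's reflection construction [Mu]. We prove what we need.

*Proof.* Put $L=\mathcal O(H)$ and $r=|H^2|/2$. Let $p,q\colon X\times X\to X$ be the projections. The sheaf $\mathcal I=I_\Delta\otimes p^*L$ is flat over the second factor, with fibres $I_z\otimes L$ for $z\in X$.

*The family in case (a).* Since $H^0(L^{\pm1})=0$, the sheaf $I_z\otimes L$ has cohomology only in degree 1, of dimension $r-1$. Put $\mathcal V=R^1q_*\mathcal I$. Relative duality gives $\operatorname{Ext}^1(\mathcal I,q^*\mathcal V)=\operatorname{End}\mathcal V$. The identity defines an extension $\mathcal E$, whose fibres are the universal extensions
$$0\to\mathcal O^{r-1}\to E\to I_z\otimes L\to0 .$$
They have Mukai vector $v=(r,H,-1)$ and satisfy $\operatorname{Hom}(E,\mathcal O)=0$.

Choose an ample $h_1\in N$ with $e=h_1\cdot H>0$, and put $h=h_1+eh_0$. Then $h\cdot H=e$, and $h\cdot D>e$ for every divisor $D>0$.

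Let $Q$ be a torsion-free quotient of $E$ of rank $m$, with $0<m<r$. Let $Q_0\subset Q$ be the image of $\mathcal O^{r-1}$. Then $Q/Q_0$ is either $I_z\otimes L$ or torsion. In the first case $c_1(Q)=H+D$ with $D\ge0$. In the second case $\mathcal O^m$ embeds in $Q$, so $c_1(Q)=D\geq0$. Here $D\neq0$, for otherwise $Q^{\vee\vee}\cong\mathcal O^m$, contradicting $\operatorname{Hom}(E,\mathcal O)=0$.

In both cases $\mu_h(Q)\ge e/m>e/r=\mu_h(E)$. So $E$ is slope stable.

*The family in case (b).* The sheaf $I_z\otimes L$ is globally generated, with $r+1$ independent sections and no higher cohomology. Let $\mathcal E=\ker(q^*q_*\mathcal I\to\mathcal I)$. Its fibres are given by
$$0\to E\to\mathcal O^{r+1}\to I_z\otimes L\to0 .$$
They have Mukai vector $v=(r,-H,1)$, slope $\mu_H(E)=-2$, and $H^0(E)=H^1(E)=0$.

Suppose $E$ is not $\mu_H$-stable. Among its subsheaves of maximal slope, choose a saturated one $F$ of least rank. Then $F$ is stable. Write $v(F)=(m,-D,b)$ and $d=D\cdot H$, so that $d\le2m<2r$.

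The sheaf $F$ is saturated in $\mathcal O^{r+1}$, hence locally free, and it has no sections. A general projection $F\to\mathcal O^m$ is therefore injective but not bijective, so $d>0$. Also $h^2(F)=\dim\operatorname{Hom}(F,\mathcal O)>m$. Otherwise $F$ would lie in a trivial subbundle of rank $m$, and so be equal to it.

Next, $H^0(E/F)=0$, because a section would give a subsheaf of $E$ of slope $-d/(m+1)>-d/m$. Hence $H^1(F)=0$ and $m+b=\chi(F)=h^2(F)>m$. Thus $b\ge1$.

Since $F$ is simple, $v(F)^2\ge-2$, and so $D^2\ge2m-2\ge d-2$. The Hodge index theorem gives $d^2\ge 2rD^2\geq 2r(d-2)$, that is,
$$d(2r-d)\le4r .$$
But both factors are positive multiples of 5, and one of them is at least $r$. This contradiction shows that $E$ is slope stable.

*The action.* In both cases the fibres remain slope stable for a generic polarization in an adjacent chamber [HL, §4.C]. So $\mathcal E$ defines a morphism $\phi\colon X\to M(v)$. In K-theory, the defining sequences give
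$$\pm[\mathcal E]=[\mathcal I]-q^*q_![\mathcal I]=[p^*L]+[q^*L]-[\Delta_*L]-\chi(L)[\mathcal O].$$

Mukai's map commutes with base change. For $u=(u_0,u_2,u_4)\in v^\perp$, the class $\phi^*\theta_v(u)$ is, up to a conventional sign, the $H^2$-part of
$$q_*\big(\operatorname{ch}(\mathcal E)\cdot p^*((u_0,-u_2,u_4)\sqrt{\operatorname{td}_X})\big).$$
In both cases (1) requires $u=(0,x,t)$ with $t=-2(x\cdot H)/H^2$. Therefore
$$\phi^*f_v(x)=\pm\, q_*\big([\Delta]\cdot p^*x+t\,p^*[\mathrm{pt}]\cdot q^*H\big)=\pm(x+tH)=\pm s_H(x).$$
In particular $\phi^*$ is an isometry, so $\phi$ has degree one. A birational morphism of K3 surfaces is an isomorphism. ∎

**Proof of Theorem 5.** Let $\Gamma$ be the group generated by the $s_H$ with $H$ special. By Lemma 6 and the proof of Theorem 1, it suffices to show that $\Gamma$ contains every isometry $a$ of $\Lambda_{\mathbb Q}$ that is trivial on $T$.

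A reflection of type (b) exchanges the two halves of the cone $\{x\in N_{\mathbb R}:x^2>0\}$. So we may assume that $a$ preserves them. If $\rho=1$, we are done.

Otherwise, the ample cone defines an open set in the hyperbolic space of $N_{\mathbb R}$. Choose a ball in this set, with centre $o$ and radius $2\eta$. Let $P$ be a point outside the ball. Reflection in the hyperplane perpendicular to the segment $[o,P]$, at distance $\eta$ from $o$, brings $P$ closer to $o$ by $2\eta$. A nearby rational hyperplane still meets the ball, so it is $H^\perp$ with $H$ of type (a), and $s_H$ brings $P$ closer by at least $\eta$. Thus $\Gamma$ moves every point into the ball, and we may assume that $a$ sends some ample class to an ample class.

The classes $h$ with both $h$ and $ah$ ample now form a nonempty open subset of $N_{\mathbb Q}$, so they span it. Run the proof of Lemma 3 with such an $h$. Then $ah-h$ is orthogonal to $ah+h$, so a multiple $H$ of it is of type (a). The new isometry $s_Ha$ fixes $h$, so it again sends an ample class to an ample class. By induction, $a\in\Gamma$. ∎
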